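\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathcal{R}}
\DeclareMathOperator{\Tub}{Tub}

\begin{document}

\title{A short proof of the invariance of the $\I$-invariant of line arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

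\subjclass[2020]{32S22, 52C35, 55N10}

\begin{abstract}
We give a short proof of the theorem of Artal, Florens and Guerville-Ball\'e
that their $\I$-invariant depends only on the oriented and ordered topological
type of a complex line arrangement. Since the complement of a line is
contractible, a loop can be capped off away from each ramified line in turn.
Weighted by the character, these caps add up to a $2$-cycle of the projective
plane. For a polygon drawn on the arrangement, the class of this cycle is the
invariant, and the theorem follows because a homeomorphism sends caps to caps.
The argument applies to characters with values in any abelian group, and to
certain continuous maps which are not homeomorphisms.
\end{abstract}

\maketitle

\section*{Introduction}

Two complex line arrangements with the same incidences need not be embedded in
the projective plane in the same way. Their complements have isomorphic
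cohomology rings, by Orlik and Solomon~\cite{OS}, but Rybnikov~\cite{Ryb} found
a pair for which the fundamental groups differ. Artal, Carmona, Cogolludo and
Marco~\cite{ACCM} later separated two complexified real arrangements by means of
braid monodromy.

A more manageable tool was introduced by Artal, Florens and
Guerville-Ball\'e~\cite{AFG}. They start from a character $\xi$ of the
complement of an arrangement $\A$ and a cycle $\gamma$ of its incidence graph,
forming an \emph{inner cyclic} triplet. They lift $\gamma$ to a \emph{nearby
cycle} in the boundary of a regular neighborhood of $\A$, and evaluate $\xi$ on
it. Their main theorem says that the result, $\I(\A,\xi,\gamma)$, is an invariant
of the oriented and ordered topological type. It has led to new Zariski pairs,
see \cite{Gue4,GV}.

The original proof first writes the difference of two nearby cycles in terms of
meridians of lines and of exceptional divisors. It then adapts the regular
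neighborhoods to the homeomorphism and deforms the image of a well-chosen nearby
cycle. Guerville-Ball\'e and Meilhan~\cite{GM}, whose work is the closest to
ours, draw the cycle on the curve itself. They take its class in the complement
of the other components, modulo an indeterminacy subgroup computed from local
linking numbers. If a vertex of the cycle lies on one of those components, the
cycle is pushed aside and the subgroup is enlarged. Cycles on a curve that avoid
the branch locus of a covering are used by Shirane~\cite{Shi} and by Artal,
Cogolludo and Mart\'in-Morales~\cite{ACM}. The theorem also follows from the
invariance of more general objects: the loop linking number of
Cadegan-Schlieper~\cite{Cad} (we rely on the account in~\cite{GueL}) and the
homology inclusion of Rodau~\cite{Rod}.

From \cite{GM,Shi,ACM} we borrow the idea of drawing the cycle on the lines and
keeping it away from the ramification. What we add is
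formula~\eqref{eq:lambda}, which expresses the value of the character on a loop
as a class in $H_2(\CC\PP^2)$ with coefficients. It is a variant of the classical
definition of linking numbers by spanning surfaces. The formula does not mention
meridians, so we never need to know how a homeomorphism acts on them, and the
local analysis at the multiple points is replaced by a cancellation of chains.
There is no blow-up, covering, indeterminacy subgroup or adapted neighborhood,
and no distinction of cases. One Mayer--Vietoris sequence connects the formula
with the original definition. No result of the papers above is used in the proof.

In \S\ref{sec:triplets} we recall the definitions of~\cite{AFG}. The theorem is
proved in \S\ref{sec:invariance}, where it is also extended to continuous maps.
Finally, \S\ref{sec:example} recovers the two examples of~\cite{AFG} from a
single calculation.

\section{Inner cyclic triplets}\label{sec:triplets}

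The notions of this section come from \cite[\S1]{AFG}. We use singular homology,
with integer coefficients unless others are shown, and we write $\PP^2$ for
$\CC\PP^2$. Characters take their values in an abelian group $G$, written
additively. The torsion characters of~\cite{AFG} are the case $G=\QQ/\ZZ$,
identified with the roots of unity by $t\mapsto e^{2\pi i t}$.

\subsection{Combinatorics}\mbox{}

Let $\A$ be a finite ordered set of lines in $\PP^2$. A point on at least two of
them is a \emph{multiple point}. The \emph{combinatorics} $\C$ of $\A$ is the
incidence relation between lines and multiple points. It is recorded by the
\emph{incidence graph} $\Gamma$, which has a vertex for each line, a vertex for
each multiple point, and an edge for each incidence $p\in\ell$.

A \emph{character} is a map $\xi:\A\to G$ with $\sum_{\ell\in\A}\xi(\ell)=0$.
For a multiple point $p$ we put $\xi(p)=\sum_{\ell\ni p}\xi(\ell)$. A line
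$\ell$ is \emph{ramified} if $\xi(\ell)\neq0$.

Let $\gamma$ be a circular cycle of $\Gamma$. It visits distinct vertices
$\ell_1,p_1,\dots,\ell_s,p_s$ in this cyclic order, so that
$p_j=\ell_j\cap\ell_{j+1}$, with indices modulo $s$.

\begin{de}
The triplet $(\C,\xi,\gamma)$ is \emph{inner cyclic} if, for every $j$:
\begin{enumerate}
\item[(I1)] $\xi(\ell_j)=0$;
\item[(I2)] $\xi(\ell)=0$ for each line $\ell$ of $\A$ through $p_j$;
\item[(I3)] $\xi(p)=0$ for each multiple point $p$ of $\ell_j$.
\end{enumerate}
\end{de}

\subsection{Realizations}\mbox{}

These conditions involve only $\C$. If $\A'$ has the same ordered combinatorics
as $\A$, then $\xi$ and $\gamma$ carry over to $\A'$, and $(\A,\xi,\gamma)$ and
$(\A',\xi,\gamma)$ are called \emph{inner cyclic realizations} of
$(\C,\xi,\gamma)$. Objects attached to $\A'$ carry a prime. The two realizations
have the same \emph{oriented and ordered topological type} if some homeomorphism
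of $\PP^2$ maps each $\ell\in\A$ onto $\ell'$, respecting the complex
orientations of these lines.

Let $M_\A=\PP^2\setminus\bigcup\A$. The \emph{meridian} $v_\ell\in H_1(M_\A)$ is
the oriented boundary of a small disk in a line transverse to $\ell$, centered
at a non-multiple point of $\ell$. It is classical that the meridians generate
$H_1(M_\A)$, with the single relation $\sum v_\ell=0$. We may therefore view
$\xi$ as the homomorphism $H_1(M_\A)\to G$ sending $v_\ell$ to $\xi(\ell)$.

\subsection{Regular neighborhoods and nearby cycles}\mbox{}

A regular neighborhood of $\A$ has the form $\Tub(\A)=\N\cup\BB$. Here $\BB$ is
a disjoint union of small closed balls $\BB_p$ centered at the multiple points,
and $\N$ is a disjoint union of thin tubes $\N(\ell)\cong\check\ell\times D^2$,
where $\check\ell=\check\ell\times\{0\}$ is the line $\ell$ with the interiors
of the balls removed. Among the lines of $\A$, the tube $\N(\ell)$ meets only
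$\ell$, and the ball $\BB_p$ meets only those through $p$. The intersection
$\N(\ell)\cap\BB_p$ is a solid torus in the boundary of both pieces if
$p\in\ell$, and is empty otherwise. We set
\[
B_\A=\partial\Tub(\A)\subset M_\A,\qquad
\N_\gamma=\bigcup_j\N(\ell_j),\qquad
\BB_\gamma=\bigcup_j\BB_{p_j},\qquad
W=\N_\gamma\cup\BB_\gamma .
\]

\begin{de}
An \emph{embedding} of $\gamma$ is a simple loop $r(\gamma)\subset W$ which, for
each $j$ in turn, goes from $p_{j-1}$ to $p_j$ inside $\ell_j$, along a radius of
$\BB_{p_{j-1}}$, a path in $\check\ell_j$ and a radius of $\BB_{p_j}$.
A \emph{nearby cycle} is a smooth loop $\tilde\gamma$ in $B_\A\cap W$ which is
homologous in $\Tub(\A)$ to an embedding of $\gamma$.
\end{de}

To obtain a nearby cycle, push the paths in the $\check\ell_j$ to
$\check\ell_j\times\partial D^2$, and join their ends within the connected sets
$B_\A\cap\BB_{p_j}$.

\section{Invariance}\label{sec:invariance}

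Let $(\A,\xi,\gamma)$ be an inner cyclic realization and $\tilde\gamma$ a nearby
cycle, viewed in $H_1(M_\A)$. Following~\cite{AFG}, set
\[
\I(\A,\xi,\gamma):=\xi(\tilde\gamma).
\]
Lemma~\ref{lem:polygon} will show that this depends neither on $\tilde\gamma$
nor on $\Tub(\A)$.

\begin{thm}[Main result; {\cite[Theorem 2.1]{AFG}}]\label{thm:main}
Two inner cyclic realizations of $(\C,\xi,\gamma)$ which have the same oriented
and ordered topological type satisfy
\[
\I(\A,\xi,\gamma)=\I(\A',\xi,\gamma).
\]
\end{thm}

Let $\R\subset\A$ be the set of ramified lines, and let
$X=\PP^2\setminus\bigcup\R$. Then $M_\A\subset X$, and $W\subset X$ by (I1)
and~(I2).

Let $c$ be a $1$-cycle in $X$. For each $\ell\in\R$, the contractible space
$\PP^2\setminus\ell\cong\CC^2$ contains a $2$-chain $\Sigma_\ell$ with
$\partial\Sigma_\ell=-c$. We call it a \emph{cap} of $c$ avoiding $\ell$. The
chain $\sum\Sigma_\ell\otimes\xi(\ell)$ has boundary
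$-c\otimes\sum\xi(\ell)=0$, so we can define
\begin{equation}\label{eq:lambda}
\lambda(c):=\Big[\sum_{\ell\in\R}\Sigma_\ell\otimes\xi(\ell)\Big]
\in H_2(\PP^2;G)=G .
\end{equation}
Here $g\in G$ is identified with $[m]\otimes g$, for any complex line $m$.
Since $H_2(\CC^2)=0$, two caps avoiding $\ell$ differ by a boundary, so
$\lambda(c)$ does not depend on the caps. It is additive in $c$. It vanishes if
$c=\partial S$ in $X$, as all the caps can then be taken equal to $-S$. Thus
$\lambda$ is a homomorphism $H_1(X)\to G$.

\begin{lem}\label{lem:caps}
Let $c$ be a $1$-cycle in $X$.
\begin{enumerate}
\item[(a)] If $c$ lies in $M_\A$, then $\lambda(c)=\xi(c)$.
\item[(b)] If $c$ lies in one of the lines $\ell_j$, then $\lambda(c)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume that $c=\partial\Delta$ is a meridian of a line $k\in\A$,
with $\Delta$ a small disk in a transverse line $m$. Let $\Delta^*$ be the
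complementary disk in $m$. The cap $\Delta^*$ avoids $k$, and the cap $-\Delta$
avoids every other line of $\A$. The cycle in~\eqref{eq:lambda} is then
\[
\Delta^*\otimes\xi(k)-\Delta\otimes\sum_{\ell\neq k}\xi(\ell)
=(\Delta^*+\Delta)\otimes\xi(k),
\]
and its class is $[m]\otimes\xi(k)$.

(b) For each $p\in\ell_j\setminus X$, choose a cap $\Sigma_p$ of $c$ in
$\ell_j\setminus\{p\}\cong\CC$. By (I1), a ramified line meets $\ell_j$ in
exactly one point $p$, and $\Sigma_p$ avoids that line. The cycle
in~\eqref{eq:lambda} is then $\sum_p\Sigma_p\otimes\xi(p)$, which is zero
by~(I3).
\end{proof}

A \emph{polygon} of $\gamma$ is a cycle $c_1+\dots+c_s$, where $c_j$ is any
continuous path from $p_{j-1}$ to $p_j$ in $\ell_j\cap X$. For instance, an
embedding of $\gamma$ is a polygon.

\begin{lem}\label{lem:polygon}
For every nearby cycle $\tilde\gamma$ and every polygon $c$ of $\gamma$, we have
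$\xi(\tilde\gamma)=\lambda(c)$.
\end{lem}

\begin{proof}
Let $r(\gamma)$ be an embedding homologous to $\tilde\gamma$ in $\Tub(\A)$, and
let $z=[\tilde\gamma]-[r(\gamma)]\in H_1(W)$. The Mayer--Vietoris sequences of
$W$ and $\Tub(\A)$ give a commutative diagram with exact top row:
\[
\begin{CD}
H_1(\N_\gamma)\oplus H_1(\BB_\gamma) @>>> H_1(W)
   @>{\partial}>> H_0(\N_\gamma\cap\BB_\gamma)\\
@. @VVV @VVV\\
{} @. H_1(\Tub(\A)) @>{\partial}>> H_0(\N\cap\BB).
\end{CD}
\]
The right vertical arrow is injective, because $\N_\gamma\cap\BB_\gamma$ is a
union of components of $\N\cap\BB$. As $z$ vanishes in $H_1(\Tub(\A))$, we get
$\partial z=0$. Hence $z$ comes from
$H_1(\N_\gamma)\oplus H_1(\BB_\gamma)=\bigoplus_jH_1(\check\ell_j)$, and is a sum
of cycles each lying in some $\ell_j\cap X$. The difference $r(\gamma)-c$ of two
polygons is also such a sum, side by side. Lemma~\ref{lem:caps} now gives
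$\xi(\tilde\gamma)=\lambda(\tilde\gamma)=\lambda(r(\gamma))=\lambda(c)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\phi$ be a homeomorphism of $\PP^2$ mapping each oriented line $\ell$ onto
$\ell'$, and let $c$ be a polygon for $\A$ with caps $\Sigma_\ell$. Then
$\phi(c)$ is a polygon for $\A'$ with caps $\phi(\Sigma_\ell)$. Moreover
$\phi_*$ is the identity of $H_2(\PP^2;G)$, since $\phi_*[\ell_1]=[\ell_1']$.
By Lemma~\ref{lem:polygon} and~\eqref{eq:lambda},
\[
\I(\A',\xi,\gamma)=\lambda'(\phi(c))=\phi_*\lambda(c)=\lambda(c)
=\I(\A,\xi,\gamma).\qedhere
\]
\end{proof}

The proof uses much less than a homeomorphism of pairs.

\begin{propo}\label{prop:maps}
Let $(\A,\xi,\gamma)$ and $(\A',\xi,\gamma)$ be inner cyclic realizations of the
same triplet. Let $\phi:\PP^2\to\PP^2$ be a continuous map with
$\phi(\ell_j)\subset\ell_j'$ for all $j$, and $\phi^{-1}(\ell')\subset\ell$ for
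all $\ell\in\R$. If $\phi$ acts on $H_2(\PP^2)$ as multiplication by $d$, then
\[
\I(\A',\xi,\gamma)=d\cdot\I(\A,\xi,\gamma).
\]
\end{propo}

\begin{proof}
The hypotheses give $\phi(p_j)=p_j'$ and
$\phi(\PP^2\setminus\ell)\subset\PP^2\setminus\ell'$ for $\ell\in\R$. So $\phi$
still sends polygons to polygons and caps to caps, and
$\lambda'(\phi(c))=\phi_*\lambda(c)=d\cdot\lambda(c)$.
\end{proof}

Complex conjugation satisfies these hypotheses with $d=-1$. This recovers
\cite[Proposition 2.5]{AFG}.

\begin{cor}
The conjugate arrangement satisfies
$\I(\overline\A,\xi,\gamma)=-\I(\A,\xi,\gamma)$. In particular
$2\,\I(\A,\xi,\gamma)=0$ if the lines of $\A$ have real equations.
\end{cor}

\begin{rmk}
In~\cite{AFG}, nearby cycles are defined for circular cycles only, but the
construction above does not need this restriction. Orient the edges $e(\ell,p)$
of $\Gamma$ from lines to points, and let
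$\gamma=\sum n_{\ell,p}\,e(\ell,p)\in H_1(\Gamma)$ be any cycle whose vertices
satisfy (I1)--(I3). For each line $\ell$ of $\gamma$, choose a $1$-chain in
$\ell\cap X$ with boundary $\sum_pn_{\ell,p}\,p$. These chains add up to a cycle
$c$. By Lemma~\ref{lem:caps}(b), $\lambda(c)$ depends only on $\gamma$. It is
additive in $\gamma$, and it is invariant by the proof of
Theorem~\ref{thm:main}.
\end{rmk}

\section{Example}\label{sec:example}

Polygons are also convenient for computing. Fix $n\geq2$ and two distinct $n$-th
roots of unity $\alpha$ and $\beta$. Let $\A$ consist of the $2n$ lines
$x=\mu z$ and $y=\mu z$, where $\mu^n=1$, together with
\[
\ell_1:\ z=0,\qquad \ell_2:\ y=\beta x,\qquad \ell_3:\ y=\alpha x .
\]
Take $G=\QQ/\ZZ$, and let $\xi$ be $1/n$ on the lines $y=\mu z$, $-1/n$ on the
lines $x=\mu z$, and $0$ on $\ell_1,\ell_2,\ell_3$. The triangle $\gamma$ formed
by the $\ell_j$ has vertices $p_1=[1:\beta:0]$, $p_2=[0:0:1]$ and
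$p_3=[1:\alpha:0]$, none of which lies on a ramified line. The ramified lines
meet $\ell_1$ in two points, through each of which pass $n$ lines of the same
weight. They meet $\ell_2$ and $\ell_3$ in pairs of opposite weights. Hence the
triplet is inner cyclic.

Consider the function $F=(y^n-z^n)/(x^n-z^n)$ from $X$ to $\CC^*$. For every
$1$-cycle $c$ of $X$,
\[
\lambda(c)=\frac{1}{2\pi i n}\int_c\frac{dF}{F}\pmod{\ZZ},
\]
because by Lemma~\ref{lem:caps}(a) both sides agree on the meridians, which
generate $H_1(X)$. Now $F=1$ on $\ell_2$ and $\ell_3$, while $F=(y/x)^n$ on
$\ell_1$. Only the side $c_1$ of a polygon contributes, and along it $y/x$ goes
from $\alpha$ to $\beta$. Lemma~\ref{lem:polygon} gives
\[
e^{2\pi i\,\I(\A,\xi,\gamma)}=\beta/\alpha .
\]
For $n=2$ this is the Ceva-7 arrangement, with value $-1$, as in
\cite[Example 2.7]{AFG}. For $n=3$ and $(\alpha,\beta)=(\zeta,\bar\zeta)$, with
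$\zeta$ a primitive cube root of unity, the value is $\zeta$. The two choices of
$\zeta$ give the two extended MacLane arrangements, which are therefore
distinguished, as was found with wiring diagrams in \cite[\S5]{AFG}.

\end{document}
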